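\documentclass[12pt,leqno,twoside]{amsart}
\usepackage{amssymb,amsfonts,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{note}[theorem]{\sc Note}

\newcommand{\cS}{{\mathcal S}}
\newcommand{\bC}{{\mathbb C}}
\newcommand{\bP}{{\mathbb P}}
\newcommand{\bZ}{{\mathbb Z}}

\begin{document}

\title[The affine index formula via plane curves]
{The index formula for affine MacPherson cycles via plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{Primary 14C17; Secondary 32S60, 14D06, 14N05}

\keywords{constructible function, affine polar varieties, index theorem, Euler integration, projective duality}

\begin{abstract}
We give a short proof of the Sch\"urmann-Tib\u ar index formula, which relates the Euler characteristic of a constructible function on an affine variety to the degrees of its MacPherson cycles. In place of the stratified Morse theory of a Lefschetz pencil, we push the function forward to a plane and use that a general tangent line to a plane curve of degree $d>1$ meets it in $d-1$ points.
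\end{abstract}

\maketitle

\section{Introduction}\label{intro}

L\^e and Teissier \cite{LT} showed that MacPherson's local Euler obstruction \cite{MP} is an alternating sum of polar multiplicities. A global version for affine varieties is due to Seade, Tib\u ar and Verjovsky \cite{STV}. Tib\u ar \cite{Ti} found a companion formula for the Euler characteristic, and Sch\"urmann and Tib\u ar \cite{ST} proved an index formula for all constructible functions, which contains both. The purpose of this paper is to give an elementary proof of their formula. We begin with the notation needed to state it.

Let $X\subset \bC^N$ be a closed algebraic set of dimension $n<N$, not necessarily of pure dimension, and let $\cS$ be an algebraic Whitney stratification of $X$ with connected strata. A function $\alpha: X\to\bZ$ is \emph{$\cS$-constructible} if it is constant on each stratum. It then has a weighted Euler characteristic $\chi(X,\alpha)$, and a normal Morse index $\eta(S,\alpha)$ along each $S\in\cS$. Both are recalled in \S\ref{s:euler}.

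Choose linear coordinates $x_1,\dots,x_N$. For $k\le \dim S$, the \emph{polar variety} $P_k(\bar S)$ is the closure in $\bC^N$ of the set of smooth points of $\bar S$ at which $(x_1,\dots,x_{k+1})_{|\bar S}$ has rank at most $k$. For $k>\dim S$ it is empty by convention. Its \emph{degree} $\gamma_k(\bar S)$ is the number of points in a general fibre of $(x_1,\dots,x_k):P_k(\bar S)\to\bC^k$. The $k$-th \emph{MacPherson cycle} of $\alpha$ is $\sum_S(-1)^{\dim S}\eta(S,\alpha)P_k(\bar S)$, and its degree is
\[ \gamma_k(\alpha):=\sum_{S\in\cS}(-1)^{\dim S}\,\eta(S,\alpha)\,\gamma_k(\bar S). \]

\begin{theorem}[{\cite[Theorem 1.2]{ST}}]\label{t:main}
Let the coordinates $x_i$ and the values $t_i$ be general, and put $X_k:=X\cap\{x_1=t_1,\dots,x_k=t_k\}$. Then, for every $\cS$-constructible function $\alpha$ and $0\le k\le n$,
\begin{equation}\label{eq:main}
(-1)^k\gamma_k(\alpha)=\chi(X_k,\alpha)-\chi(X_{k+1},\alpha).
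\end{equation}
Consequently,
\begin{equation}\label{eq:sum}
\chi(X,\alpha)=\sum_{k=0}^n(-1)^k\gamma_k(\alpha).
\end{equation}
\end{theorem}

Throughout, ``general'' means belonging to a suitable Zariski-open dense set. In the theorem this set does not depend on $\alpha$, and explicit sufficient conditions are given in Note \ref{n:explicit}.

The proofs in \cite{Ti,ST} rebuild $X_k$ from $X_{k+1}$ by attaching the local Morse data of the pencil $x_{k+1}$. They then apply the main theorem of stratified Morse theory \cite{GM}, which splits these data into a tangential and a normal factor. A different route is taken by Maxim, Rodriguez, Wang and Wu \cite{MRWW}, who obtain the formula for the Euler obstruction from the microlocal description of Chern classes in a logarithmic cotangent bundle.

We keep the general pencil, but record only the jump of the Euler characteristic of its fibres at each critical value. If the critical point lies on a stratum $S$ of dimension $k$, the jump is $\eta(S,\alpha)$, essentially by definition. The key observation is that \emph{cutting by one more hyperplane reverses the sign of the jump}. After projection to a plane, this is the fact that a tangent line meets a curve in one point fewer than a general line does. Hence we need no attaching theorem, no splitting of Morse data and no characteristic cycles. We use Fubini's formula, Thom's first isotopy lemma and general position. The invariance of the complex link enters only because it is needed to define $\eta(S,\alpha)$.

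The ingredients have well known sources. Integration with respect to $\chi$ was applied to the duality of plane curves by Viro \cite{Vi}, and Lemma \ref{l:plane} is the simplest case of his computation. Ernstr\"om \cite{Er} and Matsui and Takeuchi \cite{MT} studied Euler characteristics of linear sections in higher dimensions, and their results on Radon transforms are projective relatives of Proposition \ref{p:jump}. Studying a function through the discriminant of a map to the plane goes back to L\^e \cite{Le}. For the duality between projections and linear sections, see e.g. \cite{LZ}. Our contribution is the induction proving Proposition \ref{p:jump}.

\section{Euler characteristics of constructible functions}\label{s:euler}

\subsection{Fubini's formula and the isotopy lemma}
Let $\beta$ be a function taking finitely many integer values, with semialgebraic level sets. For a semialgebraic set $Z$ one puts
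\[ \chi(Z,\beta):=\sum_{m\in\bZ} m\,\chi_c\bigl(Z\cap\beta^{-1}(m)\bigr), \]
where $\chi_c$ is the additive (compactly supported) Euler characteristic. We call $\beta$ \emph{constructible} if its level sets are complex constructible sets. Such a function has a general value on each irreducible variety. We extend $\alpha$ by zero to $\bP^N=\bC^N\cup H^\infty$. Two standard facts will be used.

\smallskip
\noindent
{\bf (F)} \emph{For a continuous semialgebraic map $f:Y\to Z$, the function $f_*\beta(z):=\chi(f^{-1}(z),\beta)$ is again of the above type, and $\chi(Z,f_*\beta)=\chi(Y,\beta)$. If $f$ is a morphism of complex varieties and $\beta$ is constructible, then $f_*\beta$ is constructible.}

\smallskip
\noindent
{\bf (T)} \emph{Let $Y$ be a compact subset of a manifold, with a semialgebraic Whitney stratification, and let $\beta$ be constant on its strata. Let $(Z_w)$ be a smooth family of closed semialgebraic submanifolds, with $Z_0$ transversal to all strata. Then $\chi(Y\cap Z_w,\beta)$ is constant for $w$ near $0$.}

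\smallskip
For (F) see \cite{Vi}, \cite[Ch.~4]{vdD} and \cite[Cor.~5.1]{Ve}. Statement (T) is Thom's first isotopy lemma \cite[I.1.5]{GM} for the projection of $\{(y,w)\mid y\in Y\cap Z_w\}$ to the parameter $w$.

\subsection{The normal Morse index}
Let $T^*_S\subset\bC^N\times\check\bC^N$ be the conormal bundle of a stratum $S$, and let $T^*_{\bar S}$ be its closure. Both are irreducible of dimension $N$. A covector $(p,\xi)\in T^*_S$ is \emph{good} if it lies in no $T^*_{\bar S'}$ with $S'\neq S$.

\begin{definition}\label{d:eta}
Let $(p,\xi)\in T^*_S$ be good, and let $A$ be an affine subspace of codimension $\dim S$ which meets $S$ transversally at $p$. Let $B$ be the closed ball of radius $\varepsilon$ about $p$. For $0<|w|\ll\varepsilon\ll1$, the \emph{complex link} and the \emph{normal Morse index} of $S$ are
\[ l_S:=X\cap A\cap B\cap\{\xi=\xi(p)+w\},\qquad \eta(S,\alpha):=\alpha(p)-\chi(l_S,\alpha). \]
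\end{definition}
The index is independent of the choices made \cite[II.2.3]{GM}.

\subsection{Tangent lines to a plane curve}
Let $C\subset\bP^2$ be an irreducible curve other than a line. We recall some classical consequences of biduality (cf. \cite[Ch.~1, \S2]{GKZ}). Only finitely many tangent lines of $C$ pass through a given point, or are tangent to a given irreducible curve other than $C$. Only finitely many are inflectional or bitangent, so a general tangent line meets $C$ in exactly $\deg C-1$ points.

\begin{lemma}\label{l:plane}
Let $\beta$ be a constructible function on $\bC^2$, and let $C\subset\bC^2$ be an irreducible curve other than a line. Let $b$ and $b_C$ be the general values of $\beta$ on $\bC^2$ and on $C$. If $T$ is a general tangent line of $C$ and $T'$ is a general line parallel to $T$, then
\[ \chi(T,\beta)-\chi(T',\beta)=-(b_C-b). \]
\end{lemma}

\begin{proof}
By linearity, we may take for $\beta$ the indicator function of an irreducible closed subset $Z\subset\bC^2$. If $Z$ is a point or $\bC^2$, both sides vanish. They also vanish if $Z$ is a curve other than $C$, since $T$ and $T'$ then meet $Z$ in $\deg Z$ points each. If $Z=C$, both sides equal $-1$.
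\end{proof}

\section{Affine pencils and polar degrees}\label{s:pencils}

We extend $\cS$ to an algebraic Whitney stratification $\hat\cS$ of the closure $\bar X\subset\bP^N$ by adding strata contained in $H^\infty$ (cf. \cite[\S2]{Ve}).

For $0\le k\le n$, let $E_k$ be the affine space of triples $(x,t,u)$, where $x=(x_1,\dots,x_k)$ and $u$ are linear forms and $t\in\bC^k$. When the forms are independent, we call the triple a \emph{$k$-pencil}. We denote it by $(A,u)$, where $A:=\{x=t\}$. Its \emph{fibres} are the spaces $L_c:=A\cap\{u=c\}$, and its \emph{axis} is $\bar L_c\cap H^\infty$, which does not depend on $c$.

Suppose that $A$ is transversal to $\cS$. The \emph{critical points} of the pencil on a stratum $S$ are those of $u_{|S\cap A}$. If $\dim S=k$, these are all the points of $S\cap A$. At a critical point $p\in S$ there are unique Lagrange multipliers $\lambda_i$ such that $\xi_p:=u-\sum\lambda_ix_i$ vanishes on $T_pS$. The following general position statement is standard.

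\begin{proposition}\label{p:general}
A general $k$-pencil has the following properties.
\begin{enumerate}
\item[(a)] The space $A$ is transversal to $\cS$, and the axis is transversal in $H^\infty$ to the strata at infinity.
\item[(b)] At each critical point $p\in S$, the covector $\xi_p$ is good and the Hessian of $u_{|S\cap A}$ is nondegenerate.
\item[(c)] There are exactly $\gamma_k(\bar S)$ critical points on $S$, where $x_{k+1}=u$. This number is the same for all general pencils.
\item[(d)] Distinct critical points have distinct critical values.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) is Bertini's theorem.

(b) Consider the morphism between varieties of equal dimension
\[ \Psi:T^*_{\bar S}\times(\check\bC^N)^k\times\bC^k\to E_k,\qquad
(p,\xi,x,\lambda)\mapsto\Bigl(x,\ x(p),\ \xi+\sum\lambda_ix_i\Bigr). \]
The set $\Delta:=\bigcup_{S'}(T^*_{\bar S'}\setminus T^*_{S'})$ has dimension less than $N$, so a general fibre of $\Psi$ has no point with $(p,\xi)\in\Delta$. This fibre therefore consists of the critical points on $S$ together with their multipliers, and their covectors are good. By Sard's theorem, a general pencil is also a regular value of $\Psi$. This says that the Lagrange equations have invertible Jacobian, or equivalently that the Hessians are nondegenerate.

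(c) For $\dim S<k$ the set $S\cap A$ is empty. For $\dim S\ge k$, the critical points on $S$ lie in $P_k(\bar S)\cap A$. Conversely, let $p\in P_k(\bar S)\cap A$. Taking a limit of unit conormal covectors, we find $\xi\ne0$ in the span of $x_1,\dots,x_k,u$ with $(p,\xi)\in T^*_{\bar S}$. By Whitney regularity, $\xi$ is conormal to the stratum through $p$. As $A$ is transversal to that stratum, the coefficient of $u$ in $\xi$ is nonzero. Rescaling it to $1$ gives a point in the fibre of $\Psi$, so $p$ is a critical point on $S$. Thus both numbers in (c) equal the cardinality of a general fibre of $\Psi$.

(d) Fix $A$ and vary $u$. By (b) and (c), the critical points are locally holomorphic functions $p_i(u)$. Since $p_i(u)$ is critical, the differential of $u\mapsto u(p_i(u))$ is evaluation at $p_i(u)$. The critical values thus have distinct differentials, so two of them coincide only on a nowhere dense set. The pencils violating (d) therefore form a constructible set with empty interior.
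\end{proof}

\subsection{Jumps of the Euler characteristic}
Fix $\alpha$. By (F), the function $c\mapsto\chi(L_c,\alpha)$ is constant outside a finite set. Define the \emph{jump} of the pencil at $c$ by
\[ \delta_{A,u}(c):=\chi(L_c,\alpha)-\chi(L_{c'},\alpha),\qquad c'\text{ general}. \]
Since $\chi_c(\bC)=1$, Fubini's formula for $u:A\to\bC$ reads
\begin{equation}\label{eq:fubini}
\chi(A,\alpha)-\chi(L_{c'},\alpha)=\sum_{c\in\bC}\delta_{A,u}(c).
\end{equation}

\begin{lemma}\label{l:base}
Let $(A,u)$ be a $k$-pencil with property {\rm(a)}.
\begin{enumerate}
\item[(i)] The jump vanishes at every value which is not critical.
\item[(ii)] If {\rm(b)} and {\rm(d)} also hold, then $\delta_{A,u}(u(p))=\eta(S,\alpha)$ for every critical point $p$ on a stratum $S$ of dimension $k$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (a), the space $\bar L_c$ is transversal to $\hat\cS$ except at the critical points which it contains. Hence (i) follows from (T).

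For (ii), put $c=u(p)$. By (d), $p$ is the only critical point on $L_c$. Let $B$ be a closed ball about $p$, so small that $\partial B$ is transversal to the strata of $X$ and of $X\cap L_c\setminus\{p\}$. Then $\bar L_c$ is transversal to the natural Whitney stratification of $\bar X\setminus\operatorname{int}B$. By (T), the number $\chi(L_{c+w}\setminus B,\alpha)$ is constant for small $w$. So, for small $w\neq0$,
\[ \delta_{A,u}(c)=\chi(L_c\cap B,\alpha)-\chi(L_{c+w}\cap B,\alpha). \]
The first term is $\alpha(p)$, by the local conic structure of semialgebraic sets. The second is $\chi(l_S,\alpha)$, since $u-c=\xi_p-\xi_p(p)$ on $A$ and $\xi_p$ is good.
\end{proof}

We now come to the main step.

\begin{proposition}\label{p:jump}
Let $0\le k\le n$. For a general $k$-pencil $(A,u)$ and each of its critical points $p\in S$,
\begin{equation}\label{eq:jump}
\delta_{A,u}(u(p))=(-1)^{\dim S-k}\,\eta(S,\alpha).
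\end{equation}
\end{proposition}

\begin{proof}
We use descending induction on $k$. Lemma \ref{l:base}(ii) treats the strata of dimension $k$, and in particular settles the case $k=n$.

Let $k<n$. By (F), $\chi(L_c,\alpha)$ is a constructible function of $(x,t,u,c)$. Hence the pencils satisfying (\ref{eq:jump}) form a constructible subset of $E_k$, and it is enough to show that this subset is dense. Take a general pencil $(A,u)$ and then a general linear form $v$. We show that $(A,u+sv)$ satisfies (\ref{eq:jump}) for all small $s\neq0$.

By (b) and (c), the critical points of $(A,u+sv)$ are holomorphic functions of $s$ near $0$. Let $p(s)\in S$ be one of them, with $\dim S>k$. Let $Q$ be the Hessian of $u_{|S\cap A}$ at $p(0)$, and let $Q^{-1}$ be the dual form. Differentiating the equation $d(u+sv)_{|S\cap A}=0$ along $p(s)$ gives
\[ v(p'(0))=-Q^{-1}(v,v). \]
This is nonzero, since $\dim (S\cap A)>0$ and $v$ is general. Therefore $\tau(s):=v(p(s))$ is injective near $0$, and it avoids any given finite set for small $s\ne0$.

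Now project to the plane with coordinates $(y_1,y_2)$, and put
\[ \pi:=(u,v):A\to\bC^2,\qquad \beta:=\pi_*(\alpha_{|A}),\qquad q(s):=\pi(p(s)). \]
The points $q(s)$ are critical values of $\pi_{|S\cap A}$. By Sard's theorem, this arc lies on an irreducible algebraic curve $C$. Since $(u+sv)(p'(s))=0$ and $\tau'(s)\neq0$, the tangent to the arc at $q(s)$ is a level line $T_s$ of $y_1+sy_2$. Its direction varies with $s$, so $C$ is not a line. Let $b$ and $b_C$ be the general values of $\beta$ on $\bC^2$ and on $C$. For small $s\neq0$ we express two jumps in terms of $\beta$.

First, $p(s)$ is a critical point on $S$ of the $(k+1)$-pencil $(A\cap\{v=\tau(s)\},u)$, whose fibres are fibres of $\pi$. The corresponding jump is
\[ \beta(q(s))-\beta(c',\tau(s))=b_C-b,\qquad c'\text{ general}. \]
Since $(A,u,v)$ is general, the induction hypothesis applies to $(A\cap\{v=\tau\},u)$ for all but finitely many $\tau$. Hence
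\[ b_C-b=(-1)^{\dim S-k-1}\,\eta(S,\alpha). \]

Secondly, the fibres of the $k$-pencil $(A,u+sv)$ are the preimages under $\pi$ of the lines parallel to $T_s$. By (F), its jump at the critical value of $p(s)$ is $\chi(T_s,\beta)-\chi(T',\beta)$, where $T'$ is a general line parallel to $T_s$. By Lemma \ref{l:plane}, this equals
\[ -(b_C-b)=(-1)^{\dim S-k}\,\eta(S,\alpha).\qedhere \]
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
Take $A=\{x_1=t_1,\dots,x_k=t_k\}$, $u=x_{k+1}$ and $c'=t_{k+1}$ in (\ref{eq:fubini}). By Lemma \ref{l:base}(i), only critical values contribute to the sum. By (c) and (d), each of them comes from a single critical point, and $\gamma_k(\bar S)$ of these points lie on $S$. Proposition \ref{p:jump} now gives
\[ \chi(X_k,\alpha)-\chi(X_{k+1},\alpha)
=\sum_{S\in\cS}(-1)^{\dim S-k}\,\eta(S,\alpha)\,\gamma_k(\bar S)=(-1)^k\gamma_k(\alpha). \]
Both sides are linear in $\alpha$, and the group of $\cS$-constructible functions has finite rank. So one Zariski-open dense set serves for all $\alpha$ and all $k$. Finally, $X_0=X$ and $X_{n+1}=\emptyset$, so summing over $k$ yields (\ref{eq:sum}). \qed

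\begin{note}\label{n:explicit}
The genericity conditions of \cite[\S3]{ST} serve to ensure (a), (b), and that $\gamma_k(\bar S)$ counts the critical points on $S$. Formula (\ref{eq:main}) extends by continuity to \emph{every} pencil with these properties and every non-critical value $t_{k+1}$, as follows.

Let $D\subset\bC$ be a closed disc with all critical values in its interior, and let $c'\in\partial D$. By (a), the manifold $\{(y,c)\mid y\in\bar L_c\}\subset\bP^N\times\bC$ is transversal to the strata of $\bar X\times D$, and $\bar L_{c'}$ is transversal to $\hat\cS$. By (F) and (T), the number
\[ \sum_{c\in D}\delta_{A,u}(c)=\chi(A\cap u^{-1}(D),\alpha)-\chi(L_{c'},\alpha) \]
does not change when the pencil is replaced by a nearby general one.

Each critical point continues uniquely under this perturbation, since it is nondegenerate. No other critical point with value in $D$ appears. Indeed, let $p\in\bar X$ be a limit of such points on a stratum $S$, as the perturbation tends to zero. By Whitney regularity, some $\bar L_c$ with $c\in D$ is not transversal to $\hat\cS$ at $p$, so $p$ is one of the original critical points. Any limit of the normalized covectors is a nonzero multiple of $\xi_p$, so $(p,\xi_p)\in T^*_{\bar S}$. Since $\xi_p$ is good, we have $p\in S$, and the points in question are the continuation of $p$.

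Proposition \ref{p:jump} thus gives the value $(-1)^k\gamma_k(\alpha)$ for the sum above. By Lemma \ref{l:base}(i), this sum is the right hand side of (\ref{eq:fubini}) for the original pencil.
\end{note}

\end{document}
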